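# A submartingale proof that the fractional kinetic equation misses points in the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sheng and Zhou proved capacity and Hausdorff measure bounds for the hitting probabilities of systems of fractional kinetic equations with time-fractional noise. They also proved that points are polar in the critical dimension. We give a short, self-contained proof of both theorems. In the critical case, the normalized volumes of the images of dyadic boxes form a submartingale, and Kolmogorov's zero–one law forces its limit to vanish. This replaces Talagrand's covering argument and the quantitative estimates behind it.

## 1. Introduction

### Setting

Let $\alpha\ge0$ and $\gamma>0$, and consider
$$\partial_tu+(I-\Delta)^{\alpha/2}(-\Delta)^{\gamma/2}u=\dot W,\qquad u(0,\cdot)=u_0\in L^1(\mathbb R^d).$$
The centered Gaussian noise $\dot W$ has spectral measure
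$$m(d\zeta)=c_H|\tau|^{1-2H}\Upsilon(\xi)\,d\tau\,d\xi,\qquad \zeta=(\tau,\xi)\in\mathbb R\times\mathbb R^d,$$
where $H\in[\frac12,1)$. The function $\Upsilon$ is even, locally integrable and homogeneous of degree $\beta-d$, with $\beta\in(0,d]$, and $\Upsilon(\xi)\ge c|\xi|^{\beta-d}$. This includes every noise in [1]. There $\Upsilon$ has a positive or infinite limit at $0$, and homogeneity then gives our lower bound.

Put
$$\kappa=\alpha+\gamma,\qquad a=\kappa H-\frac\beta2,\qquad b=\frac a\kappa,\qquad Q=\frac1b+\frac d{a\wedge1}.$$
We assume $a>0$, which is the condition for the solution to exist. Then $0<b<1$. The numbers $a,b$ are the exponents $\alpha_1,\alpha_2$ of [1, §3].

Let $\Psi(\xi)=|\xi|^\gamma(1+|\xi|^2)^{\alpha/2}$ and $L(\zeta)=i\tau+\Psi(\xi)$. For $p=(t,x)$, the space-time Fourier transform of the kernel of the stochastic convolution is
$$F_p(\zeta)=e^{ip\cdot\zeta}\int_0^te^{-sL}\,ds=\frac{e^{ip\cdot\zeta}(1-e^{-tL})}{L}.$$
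By the definition of the Wiener integral, the mild solution is the Gaussian field with
$$\mathbb Eu(p)=(2\pi)^{-d}\!\int e^{ix\cdot\xi-t\Psi(\xi)}\,\widehat{u_0}(\xi)\,d\xi,\qquad \operatorname{Cov}(u(p),u(p'))=\int F_p\overline{F_{p'}}\,dm. \tag{1}$$
The mean is smooth for $t>0$, because $\widehat{u_0}$ is bounded and $\Psi(\xi)\ge|\xi|^\kappa$.

Let $X$ be the $\mathbb R^n$-valued field whose coordinates are independent copies of $u$. We take its continuous version on $(0,\infty)\times\mathbb R^d$, which exists by (5) below. A point is *polar* if almost surely it is not in the range of $X$.

Let $q(r)=r^{a\wedge1}$ if $a\ne1$, and $q(r)=r\sqrt{\log(e+1/r)}$ if $a=1$. Define
$$g(r)=\frac{r^n}{r^{1/b}\,q^{-1}(r)^d}.$$
For bounded $r$, we have $g(r)\asymp r^{n-Q}$ if $a\ne1$, and $g(r)\asymp r^{n-Q}\log^{d/2}(e+1/r)$ if $a=1$. Up to bounded factors, this is the gauge of [1].

For $n>Q$, let $\mathcal H_g$ be the Hausdorff measure with gauge $g$, and let
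$$\operatorname{Cap}_g(A)^{-1}=\inf_\nu\iint\frac{\nu(dz)\,\nu(dz')}{g(|z-z'|)},$$
where $\nu$ ranges over probability measures on $A$. For $n<Q$, the conventions are $\mathcal H_g(A)=\infty$ and $\operatorname{Cap}_g(A)=1$ for nonempty $A$.

**Theorem** (Sheng and Zhou [1]).

**(A)** *If $a<1$ and $n=Q$, then every point of $\mathbb R^n$ is polar.*

**(B)** *Let $n\ne Q$ and $K=[t_0,T]\times[-M,M]^d$, with $0<t_0<T$ and $M>0$. For every nonempty Borel set $A\subset\mathbb R^n$,*
$$\mathbb P(X(K)\cap A\ne\emptyset)\le C\,\mathcal H_g(A).$$
*If $A$ lies in a given bounded set, then, with $c>0$ depending on that set,*
$$\mathbb P(X(K)\cap A\ne\emptyset)\ge c\operatorname{Cap}_g(A).$$
*In particular, points are polar for $n>Q$ and nonpolar for $n<Q$.*

### Previous proofs

In [1], part (B) is deduced from the criteria of Hinojosa-Calleja and Sanz-Solé [5]. Part (A), for $u_0=0$, is proved by verifying the hypotheses of Dalang, Mueller and Xiao [2, Theorem 2.6]. That theorem builds on Talagrand [3, 4], and its proof has three stages.

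1. With probability at least $1-e^{-\sqrt{\log(1/r_0)}}$, some ball of radius $r\in[r_0^2,r_0]$ about a given point has oscillation $O(r(\log\log\frac1r)^{-1/Q})$.
2. A random cover is built from good and bad boxes, and the bad boxes are controlled by a uniform modulus of continuity.
3. The cover is transferred to an auxiliary field obtained by conditioning. This needs the covariance to be smoother than the paths.

The later papers of Lee, Song, Xiao and Yuan [6] and of Hakiki, Lee and Xiao [7] treat larger target sets and logarithmic corrections. They also use Talagrand's covers. Mueller and Tribe [8] and Mueller and Wu [9] instead adapt Lévy's argument for planar Brownian motion to the random string and to fractional Brownian motion. That argument uses exact scaling and stationary increments, which the present field does not have in general.

### What is new

The contribution is the proof, which removes all three stages.

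* Subadditivity of volume gives a submartingale, so Doob's convergence theorem replaces the random cover.
* It then suffices to show that a lower limit of oscillations is zero, with no rate. The zero–one law does this.
* The field $X$ contains an independent Gaussian *translation*. This turns volume bounds into hitting bounds, both in (A) and in (B), with no further estimate on the covariance.

Sections 2 and 3 contain the whole proof of (A). Section 4 proves (B). Only textbook results are used without proof. Section 5, which is not needed for the Theorem, settles the critical cases $a>1$ and $a=1$, $d\ge3$, left open in [1].

Several ingredients are borrowed. Proving polarity through the volume of the range, and subdividing the parameter set, go back to Lévy. The use of independent frequency bands and unusually small oscillations is Talagrand's. Lemma 3 is a variant of the conditioning in [2, 4], proved by a test-function device familiar from local nondeterminism [10]. The first and second moment arguments of Section 4 are classical; see [5, 11].

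**Notation.** We write $\operatorname{vol}$ for Lebesgue measure, $\|\cdot\|$ for the $L^2(\Omega)$ norm, and $\operatorname{osc}_IY=\operatorname{diam}Y(I)$. The constants $c,C>0$ may change from line to line.

## 2. Gaussian fields whose range has volume zero

Suppose that a Gaussian field $Y:[0,1]^N\to\mathbb R^n$ satisfies
$$\|Y(v)-Y(w)\|\le B|v-w|^\theta \tag{2}$$
for some $\theta\in(0,1]$. Higher Gaussian moments are controlled by the second, so Kolmogorov's continuity theorem [12, Theorem I.2.1] applies. It gives a version of $Y$ that is Hölder of every order $\eta<\theta$. It also bounds each moment of the $\eta$-Hölder seminorm in terms of $B,\theta,\eta,N,n$.

**Lemma 1.** *Under (2), $\mathbb E(\operatorname{osc}Y)^\ell\le C_\ell$ for every $\ell\ge1$. If $Y$ is also centered, then $\mathbb P(\operatorname{osc}Y\le\varepsilon)\ge c_\varepsilon>0$ for every $\varepsilon>0$. The constants depend on $Y$ only through $B,\theta,N,n$.*

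*Proof.* The moment bound follows from Kolmogorov's theorem. The second claim is a standard pigeonhole argument.

We may assume $Y(0)=0$. With probability at least $\frac12$, the field $Y$ lies in a fixed ball of the Hölder space $C^{\theta/2}$. By Arzelà–Ascoli, this ball splits into a finite number $J$ of Borel pieces of diameter at most $\varepsilon/2$ in the supremum norm. One piece has probability at least $1/(2J)$. With probability at least $1/(2J)^2$, both $Y$ and an independent copy $Y'$ lie in that piece, and then $\operatorname{osc}(Y-Y')\le\varepsilon$. Finally, $(Y-Y')/\sqrt2$ has the law of $Y$. ∎

**Proposition 2.** *Let $K\subset\mathbb R^N$ be a compact box, and let $h_1,\dots,h_N\in(0,1)$ satisfy $\sum_i1/h_i=n$. Let $X:K\to\mathbb R^n$ be a continuous Gaussian field such that:*

(i) *$\|X(p)-X(p')\|\le C\sum_i|p_i-p_i'|^{h_i}$.*

(ii) *$X=f+\sum_{j\ge0}X_j$, with convergence in $L^2$ at each point, where $f$ is deterministic and Lipschitz, and the $X_j$ are independent centered Gaussian fields with $\|X_j(p)-X_j(p')\|\le C_j|p-p'|$.*

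*Then $\operatorname{vol}X(K)=0$ almost surely.*

The constants $C_j$ may grow arbitrarily fast.

*Proof.* We may take $K=[0,1]^N$. Let $\mathcal P_k$ be the grid of closed boxes in $K$ with sides $2^{-\lceil k/h_i\rceil}$, $i=1,\dots,N$. Each grid refines the previous one, and the boxes of $\mathcal P_k$ have volume at least $2^{-N-kn}$. Almost every $p$ lies, for each $k$, in a unique box $I_k(p)\in\mathcal P_k$. Put
$$V_k(p)=\frac{\operatorname{vol}X(I_k(p))}{\operatorname{vol}I_k(p)},\qquad O_k(p)=2^k\operatorname{osc}_{I_k(p)}X.$$
Then $V_k\le C\,O_k^{\,n}$.

Rescale a box of $\mathcal P_k$ to the unit cube. By (i), the field $2^kX$ then satisfies (2) with $\theta=\min_ih_i$, and with $B$ independent of $k$ and of the box. So Lemma 1 applies to $O_k(p)$, uniformly in $k$ and $p$.

*Step 1: $V_k$ converges.* For $I\in\mathcal P_k$, subadditivity of volume gives
$$\int_IV_k\,dp=\operatorname{vol}X(I)\le\sum_{I'\in\mathcal P_{k+1},\ I'\subset I}\operatorname{vol}X(I')=\int_IV_{k+1}\,dp.$$
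Choose $p$ uniformly in $K$, independently of $X$. The inequality says that $V_k(p)$ is a submartingale for the filtration $\sigma(X,I_k(p))$. By Lemma 1 it is bounded in $L^2$. By Doob's theorem it converges almost surely and in $L^1$ to a limit $V_\infty(p)$, and
$$\mathbb E\operatorname{vol}X(K)\le\int_K\mathbb EV_\infty(p)\,dp.$$

*Step 2: for fixed $p$, the variable $\Lambda=\liminf_kO_k(p)$ vanishes almost surely.* Let $h=\max_ih_i$ and fix $\eta\in(h,1)$. The box $I_k(p)$ has diameter at most $C2^{-k/h}$. Hence every $\eta$-Hölder function $\phi$ satisfies
$$2^k\operatorname{osc}_{I_k(p)}\phi\le C_\phi\,2^{k(1-\eta/h)}\longrightarrow0.$$
The function $f$ is $\eta$-Hölder, and so is each $X_j$ by Kolmogorov's theorem. Removing $f$ and finitely many of the $X_j$ therefore leaves $\Lambda$ unchanged. So we may assume $f=0$, and Kolmogorov's zero–one law shows that $\Lambda$ is almost surely a constant in $[0,\infty]$. For every $\varepsilon>0$, Lemma 1 gives
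$$\mathbb P(\Lambda\le\varepsilon)\ge\mathbb P(O_k(p)\le\varepsilon\text{ infinitely often})\ge\limsup_k\mathbb P(O_k(p)\le\varepsilon)\ge c_\varepsilon>0.$$
Hence the constant is $0$.

By Step 2 and Fubini's theorem, $V_\infty\le C\liminf_kO_k^{\,n}=0$ almost everywhere on $\Omega\times K$. Step 1 now gives $\mathbb E\operatorname{vol}X(K)=0$. ∎

## 3. The critical dimension

We return to the solution $X$ and fix $K=[t_0,T]\times[-M,M]^d$. For $p=(t,x)$ and $p'=(t',x')$ in $K$, put
$$\varrho=\varrho(p,p')=|t-t'|^b+q(|x-x'|).$$

### Frequency shells

Let $D_R(\tau,\xi)=(R^\kappa\tau,R\xi)$, where $R$ always runs through $1,2,4,\dots$. Since $\kappa(2-2H)+\beta=2\kappa-2a$, homogeneity gives
$$m(D_RE)=R^{2\kappa-2a}\,m(E).$$
Partition the frequency space into
$$S_1=\{|\tau|\le1,\ |\xi|\le1\},\qquad S_R=D_RS_1\setminus D_{R/2}S_1\quad(R\ge2).$$
Note that $m(S_1)<\infty$, and that $|L|\ge(R/2)^\kappa$ on $S_R$ for $R\ge2$. For $p\in K$ and $\zeta\in S_R$, it follows that
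$$|F_p|\le\min(t,2/|L|)\le CR^{-\kappa},$$
$$|\partial_tF_p|\le|\tau||F_p|+1\le C,\qquad |\nabla_xF_p|=|\xi||F_p|\le CR^{1-\kappa}.$$
Thus $|F_p-F_{p'}|\le CR^{-\kappa}\delta_R$ on $S_R$, where $\delta_R=\min(1,|D_R(p-p')|)$. Therefore
$$\int_{S_R}|F_p|^2\,dm\le CR^{-2a},\qquad \int_{S_R}|F_p-F_{p'}|^2\,dm\le CR^{-2a}\delta_R^2. \tag{3}$$

For any fixed $R_0$,
$$\sum_{R\ge R_0}R^{-2a}\delta_R^2\asymp\sum_{R\ge R_0}R^{-2a}\Big[\min(1,R^{2\kappa}|t-t'|^2)+\min(1,R^2|x-x'|^2)\Big]\asymp\varrho^2. \tag{4}$$
To see this, split the two sums at $R=|t-t'|^{-1/\kappa}$ and $R=|x-x'|^{-1}$, and sum the geometric series, using $a<\kappa$. When $a=1$, the spatial terms below the splitting point are all equal, which produces the logarithm in $q$.

The mean of $X$ is Lipschitz on $K$, and $|p-p'|\le C\varrho$. So (1), (3) and (4) give
$$\|X(p)-X(p')\|\le C\varrho(p,p'). \tag{5}$$

### An independent translation

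**Lemma 3.** *On $K$ we can write $X=X'+Z$, where $Z$ is a nondegenerate Gaussian vector in $\mathbb R^n$ that is independent of the field $X'$. Consequently, for every compact $A\subset\mathbb R^n$,*
$$\mathbb P(X(K)\cap A\ne\emptyset)\le C\,\mathbb E\operatorname{vol}(A-X(K)), \tag{6}$$
*where $A-X(K)=\{z-X(p):z\in A,\ p\in K\}$.*

*Proof.* Choose $\phi\in C_c^\infty((0,\infty)\times\mathbb R^d)$ equal to $1$ on $K$. Write $\phi(p)=\int e^{ip\cdot\zeta}\psi(\zeta)\,d\zeta$, with $\psi$ a Schwartz function. Since $\phi(0,\cdot)=0$, we have $\int\psi(\tau,\xi)\,d\tau=0$ for every $\xi$. In the identity $LF_p=e^{ip\cdot\zeta}-e^{ix\cdot\xi-t\Psi(\xi)}$, the last term does not depend on $\tau$. Hence
$$\int F_p\,L\psi\,d\zeta=\phi(p)=1\qquad(p\in K).$$

The function $L$ and the reciprocal of the density of $m$ are both bounded by polynomials. Put $\bar u=u-\mathbb Eu$. For finitely many real $c_i$ and points $p_i\in K$, the Cauchy–Schwarz inequality and (1) give
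$$\Big|\sum_ic_i\Big|^2\le C\int\Big|\sum_ic_iF_{p_i}\Big|^2dm=C\Big\|\sum_ic_i\bar u(p_i)\Big\|^2.$$
By the Riesz representation theorem, the closed linear span of $\{\bar u(p):p\in K\}$ contains a variable $G$ with $\mathbb E[G\bar u(p)]=1$ for all $p\in K$. The nonzero Gaussian variable $Z_1=G/\mathbb EG^2$ satisfies $\operatorname{Cov}(u(p)-Z_1,Z_1)=0$. It is therefore independent of $u-Z_1$ on $K$. Doing this in each coordinate gives $Z$.

Since $Z$ has a bounded density,
$$\mathbb P(X(K)\cap A\ne\emptyset)=\mathbb P(Z\in A-X'(K))\le C\,\mathbb E\operatorname{vol}(A-X'(K)).$$
The set $A-X'(K)$ is a translate of $A-X(K)$, which proves (6). ∎

**Proof of (A).** Take $N=d+1$ and $(h_1,\dots,h_N)=(b,a,\dots,a)$, so that $\sum_i1/h_i=Q=n$. Hypothesis (i) of Proposition 2 follows from (5).

Let $X_R$ be independent centered Gaussian fields whose coordinates are independent with covariance $\int_{S_R}F_p\overline{F_{p'}}\,dm$. By (1), the field $X$ can be realized as $\mathbb EX+\sum_RX_R$. By (3), this decomposition satisfies (ii).

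Hence $\operatorname{vol}X(K)=0$ almost surely, and (6) with $A=\{z\}$ gives $\mathbb P(z\in X(K))=0$ for every $z$. Countably many boxes $K$ cover $(0,\infty)\times\mathbb R^d$. ∎

## 4. The other dimensions

### The upper bound in (B)

We may assume $n>Q$. For $r\le1$, cut $K$ into at most $Cg(r)/r^n$ boxes $I$ of duration at most $r^{1/b}$ and spatial diameter at most $q^{-1}(r)$. With $\theta=\min(a,b,\frac12)$, we have $q(\lambda s)\le\lambda^\theta q(s)$ for $0<\lambda\le1$. So by (5), Lemma 1 applies uniformly to $X/r$ on each rescaled box. By (6),
$$\mathbb P\big(X(K)\cap\overline B(z,r)\ne\emptyset\big)\le C\sum_I\mathbb E(r+\operatorname{osc}_IX)^n\le Cg(r),$$
uniformly in $z\in\mathbb R^n$. Summing over a cover of $A$ by small balls proves the upper bound. ∎

### A two-point estimate

**Lemma 4.** *For all $p,p'\in K$ and $\lambda\in\mathbb R$, we have $\operatorname{Var}(u(p)-\lambda u(p'))\ge c\varrho^2$.*

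*Proof.* Let $U=\{|\tau|\le1,\ \frac12<|\xi|\le1\}$. For $v\in\mathbb R^{1+d}$,
$$\int_U\sin^2(v\cdot\zeta)\,m(d\zeta)\ge c\min(1,|v|^2). \tag{7}$$
For $|v|\le1$ this follows from $|\sin(v\cdot\zeta)|\ge\frac2\pi|v\cdot\zeta|$. For $|v|\ge1$ the integral is positive and continuous, and it tends to $m(U)/2$ at infinity by the Riemann–Lebesgue lemma.

On $D_RU$ we have $|L|\le CR^\kappa$, and $|e^{-sL}|\le\varepsilon_R:=e^{-t_0(R/2)^\kappa}$ for $s\ge t_0$. So $w_t=1-e^{-tL}$ satisfies $|w_t-w_{t'}|\le C\varepsilon_R\delta_R$ there. Since $|e^{is}-\lambda|\ge|\sin s|$ for real $s$ and $\lambda$,
$$|L|\,|F_p-\lambda F_{p'}|=\big|e^{i(p-p')\cdot\zeta}w_t-\lambda w_{t'}\big|\ge(1-\varepsilon_R)\,|\sin((p-p')\cdot\zeta)|-C\varepsilon_R\delta_R.$$
In $L^2(D_RU,m)$, the sine has norm at least $cR^{\kappa-a}\delta_R$, by (7) and scaling. The last term has norm at most $C\varepsilon_RR^{\kappa-a}\delta_R$. Since $\varepsilon_R\to0$, there is an $R_0$, independent of $p,p',\lambda$, such that
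$$\int_{D_RU}|F_p-\lambda F_{p'}|^2\,dm\ge cR^{-2a}\delta_R^2\qquad(R\ge R_0).$$
The sets $D_RU$ are disjoint. Sum over $R$ and use (4). ∎

### The lower bound in (B)

By Lemma 3 and (3), $\operatorname{Var}u(p)\asymp1$ on $K$. So the density of $X(p)$ is bounded below on bounded sets, uniformly in $p\in K$.

For $p\ne p'$, the covariance matrix $\Sigma$ of $(u(p),u(p'))$ satisfies
$$\det\Sigma=\operatorname{Var}u(p')\cdot\min_\lambda\operatorname{Var}(u(p)-\lambda u(p'))\ge c\varrho^2.$$
By Cauchy–Schwarz and (5), for $y\in\mathbb R^2$,
$$y^{\mathsf T}\Sigma^{-1}y\ge\frac{(y_1-y_2)^2}{\operatorname{Var}(u(p)-u(p'))}\ge\frac{c(y_1-y_2)^2}{\varrho^2}.$$
The two means differ by at most $C\varrho$. So the joint density of $(X(p),X(p'))$ at $(z,z')$ is at most $C\varrho^{-n}e^{-c|z-z'|^2/\varrho^2}$.

Let $r$ run through $r_0,r_0/2,r_0/4,\dots$, where $r_0=\max_{K\times K}\varrho$. The pairs $(p,p')$ with $r/2<\varrho\le r$ have measure at most $Cr^n/g(r)$. The integral of the joint density over $K\times K$ is therefore at most $C\Phi(z-z')$, where
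$$\Phi(z)=\sum_r\frac{e^{-c|z|^2/r^2}}{g(r)}.$$

Let $\nu$ be a probability measure with compact support contained in $A$. For $0<\varepsilon\le1$, let $\nu_\varepsilon$ be its convolution with the uniform probability density on $B(0,\varepsilon)$, and put $J_\varepsilon=\int_K\nu_\varepsilon(X(p))\,dp$. Then $\mathbb EJ_\varepsilon\ge c$, and
$$\mathbb EJ_\varepsilon^2\le C\iint\Phi(z-z')\,\nu_\varepsilon(z)\nu_\varepsilon(z')\,dz\,dz'\le C\iint\Phi(z-z')\,\nu(dz)\nu(dz').$$
The last step holds because each term of $\Phi$ has a positive Fourier transform and $|\widehat{\nu_\varepsilon}|\le|\widehat\nu|$.

By Cauchy–Schwarz, $\mathbb P(J_\varepsilon>0)\ge(\mathbb EJ_\varepsilon)^2/\mathbb EJ_\varepsilon^2$. When $J_\varepsilon>0$, the compact set $X(K)$ comes within $\varepsilon$ of the support of $\nu$. Letting $\varepsilon\downarrow0$ gives
$$\mathbb P(X(K)\cap A\ne\emptyset)\ge c\Big(\iint\Phi(z-z')\,\nu(dz)\nu(dz')\Big)^{-1}. \tag{8}$$

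If $n<Q$, then $\Phi(0)=\sum_r1/g(r)<\infty$, and we take $\nu$ to be a point mass.

If $n>Q$, the asymptotics of $g$ give, for bounded $r,s>0$,
$$g(s)/g(r)\le C\max\{(s/r)^{(n-Q)/2},(s/r)^n\}.$$
Multiplying by $e^{-cs^2/r^2}$ and summing over $r$ shows that $\Phi(z)\le C/g(|z|)$ on bounded sets. Any probability measure on $A$ gives mass at least $\frac12$ to some compact subset of $A$. Conditioning on that subset multiplies its energy by at most $4$. So (8) gives the capacity bound, and the Theorem is proved. ∎

## 5. Two further critical cases

**Proposition 5.** *Let $n=Q$. If $a>1$, every point is polar. If $a=1$ and $d\ge3$, no point is polar.*

*Proof.* If $a=1$ and $d\ge3$, then $\Phi(0)\le C\sum_{j\ge1}j^{-d/2}<\infty$. Inequality (8), whose proof did not use $n\ne Q$, then applies to a point mass.

Let $a>1$, so that $n=d+1/b$. The kernels $i\xi_lF_p$ satisfy (3) with $a-1>0$ in place of $a$. So the mean-square derivatives $\partial_{x_l}X$ exist and satisfy (2) for some $\theta>0$. By Kolmogorov's theorem they have continuous versions whose suprema on $K$ have all moments. Integrating them along segments shows that $X$ is Lipschitz in $x$ on $K$, uniformly in $t$, with a random constant $\Gamma$ that has all moments.

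Rescale $K$ to the unit cube and fix an integer $j\ge0$. Repeat the proof of Proposition 2 with boxes of duration $2^{-\lceil k/b\rceil}$ and spatial sides $2^{-k-j}$. Now let $O_k(p)$ be $2^k$ times the oscillation of $X$ on the time segment of $I_k(p)$ through $p$. Then
$$V_k\le C\,2^{jd}\,(O_k+2^{-j}\Gamma)^n,$$
with $C$ independent of $j$ and $k$. In particular, $V_k$ is bounded in $L^2$ for fixed $j$.

Step 2 did not use the relation $\sum_i1/h_i=n$. It therefore applies to the one-parameter process $X(\cdot,x)$, and gives $\liminf_kO_k(p)=0$ almost surely. Step 1 then yields
$$\mathbb E\operatorname{vol}X(K)\le C\,2^{-j(n-d)}\,\mathbb E\Gamma^n.$$
Let $j\to\infty$ and apply (6). ∎

The remaining critical case, $a=1$ with $d\le2$, lies outside the theorem of [1] and is not decided here.
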